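\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{{\rm \Gamma}L}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\fK}{\mathfrak K}

\begin{document}

\title[Computing the closures of solvable groups]{A short proof that the closures of solvable permutation groups are efficiently computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ponomarenko and Vasil'ev, time $n^{O(m)}$ suffices to compute the $m$-closure,
$m\ge 3$, of a solvable permutation group of degree~$n$. A short proof of this theorem is given,
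in which an elementary count replaces the classification of solvable linear groups without
regular orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a set $\Omega$ of finite cardinality~$n$, and let $m\ge1$. The
\emph{$m$-closure} $G^{(m)}$ consists of the permutations of $\Omega$ that leave invariant every
orbit of $G$ on~$\Omega^m$. Equivalently,
\begin{equation}\label{e:def}
f\in G^{(m)}\quad\Leftrightarrow\quad
\text{at any $m$ points, $f$ agrees with some element of $G$}.
\end{equation}
The points here need not be distinct. Hence $G\le G^{(m+1)}\le G^{(m)}$, and $G^{(m)}$ preserves
all $G$-invariant relations of arity at most~$m$. This notion goes back to Wielandt~\cite{W69}.
Among the recent results on it are the solvability of the $3$-closures of solvable
groups~\cite{OPVV} and restrictions on the composition factors of $4$-closures~\cite{PSV}.

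The algorithmic question is how fast one can pass from generators of $G$ to generators
of~$G^{(m)}$. For $m=2$, polynomial time is known to be enough when $G$ is nilpotent~\cite{P94},
of odd order~\cite{EP}, or supersolvable~\cite{PV20}. For arbitrary solvable groups, Ponomarenko
and Vasil'ev~\cite{PV24} established the following theorem. Our aim is to give it a simpler proof.

\begin{theorem}\label{t:main}
There is an algorithm which, given $m\ge3$ and a solvable permutation group $G$ of degree~$n$,
computes $G^{(m)}$ in time $n^{O(m)}$.
\end{theorem}

We keep the general plan of \cite{EP,PV24}: an overgroup of the closure is built by recursion on
the degree, and the closure is then extracted from it by the Babai--Luks algorithm~\cite{BL}. The
difficulty is in the primitive groups. In~\cite{PV24}, they are handled by means of a theorem on
the closures of wreath products in product action~\cite{PV21}, an algorithm for recognizing this
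action, the classification of solvable primitive linear groups without regular orbits~\cite{YVV},
and the fact that $\GaL(1,q)$ is $2$-closed~\cite{XGLP}.

None of these results is used below, nor is the computer-assisted theorem of~\cite{OPVV}. Instead,
we take one maximal abelian normal subgroup of a point stabilizer of~$G$ and look at the ring it
generates. If this ring is not a field, then its idempotents provide coordinates on~$\Omega$, and
we pass to the action of~$G$ on the smaller set of coordinate hyperplanes (Section~\ref{s:over}).
If it is a field, then two applications of the pigeonhole principle show that $G^{(3)}=G$ for all
large~$n$ (Section~\ref{s:affine}); the subgroups of $\GaL(1,q)$ require no separate treatment.
Groups of bounded degree need not be examined at all, since the Babai--Luks algorithm tolerates
nonabelian composition factors of bounded order. The algorithm is assembled in
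Section~\ref{s:proof}. Apart from textbook material, we quote only the Babai--Luks algorithm and
the P\'alfy--Wolf bound on the order of a primitive solvable group.

We refer to \cite{DM} for permutation groups and to \cite[Section~3.1]{S03} for the standard
polynomial-time routines (orbits, blocks, stabilizers, normal closures, derived series). As usual,
groups are represented by generating sets of size $O(n^2)$. Logarithms are to base~$2$.

\section{The overgroups}\label{s:over}

In this section, $G\le\sym(\Omega)$ is arbitrary. We write $G^\Delta$ for the group induced on a
set $\Delta\subseteq\Omega$ by its setwise stabilizer in~$G$, and $G^\Sigma$ for the group induced
by $G$ on an invariant family $\Sigma$ of subsets of~$\Omega$. The first lemma is well known,
cf.~\cite[Theorems~3.1 and~3.2]{OPVV}.

\begin{lemma}\label{l:standard}
\leavevmode
\begin{enumerate}
\item[(i)] If $\Omega$ is the disjoint union of $G$-invariant sets $\Delta$ and $\Gamma$, then
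$G^{(3)}\le (G^\Delta)^{(3)}\times(G^\Gamma)^{(3)}$.
\item[(ii)] Let $G$ be transitive, $\Sigma$ a block system of~$G$, and $\Delta\in\Sigma$. For
every $\Gamma\in\Sigma$, choose $g_\Gamma\in G$ taking $\Delta$ to~$\Gamma$, and identify
$\Delta\times\Sigma$ with $\Omega$ by $(\delta,\Gamma)\mapsto\delta^{g_\Gamma}$. Then
$G^{(3)}\le (G^\Delta)^{(3)}\wr(G^\Sigma)^{(3)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is immediate from~\eqref{e:def}. In~(ii), every $f\in G^{(3)}$ permutes the blocks.
Applying~\eqref{e:def} to representatives of three blocks, we get
$f^\Sigma\in(G^\Sigma)^{(3)}$. The coordinate of $f$ at $\Gamma$ is the restriction to $\Delta$ of
$u=g^{}_\Gamma f g_{\Gamma^f}^{-1}\in G^{(3)}$. An element of $G$ that agrees with $u$ at three
points of $\Delta$ stabilizes~$\Delta$, so this restriction lies in $(G^\Delta)^{(3)}$.
\end{proof}

Now let $\Omega=\Delta_1\times\cdots\times\Delta_k$, where $k\ge2$ and all $|\Delta_i|\ge2$. The
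\emph{Hamming distance} $\partial(x,y)$ is the number of coordinates in which $x$ and $y$ differ.
A \emph{hyperplane of direction~$i$} is a set $\{z\in\Omega:\ z_i=\delta\}$ with
$\delta\in\Delta_i$. Let $\Lambda$ be the set of all hyperplanes; thus
$|\Lambda|=|\Delta_1|+\cdots+|\Delta_k|$.

If $x$ and $y$ differ in the $i$th coordinate only, then
\[
\lambda(x,y):=\{z\in\Omega:\ \partial(z,x)<\partial(z,y)\}=\{z\in\Omega:\ z_i=x_i\}.
\]
Every hyperplane has this form, so the isometries of $(\Omega,\partial)$ act on~$\Lambda$. They
preserve the relation of having the same direction, because it means being equal or disjoint.
Conversely, a permutation $w$ of $\Lambda$ preserving this relation is induced by exactly one
isometry, namely,
\begin{equation}\label{e:lift}
\lambda_1\cap\cdots\cap\lambda_k\ \mapsto\ \lambda_1^w\cap\cdots\cap\lambda_k^w,
\end{equation}
where $\lambda_i$ runs over the hyperplanes of direction~$i$.

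The next lemma is a variant of the inclusion for the product action proved in
\cite[Section~3]{OPVV} and~\cite{PV21}. The idea of marking coordinates by the pattern of
equalities in a tuple of points is taken from~\cite{OPVV}.

\begin{lemma}\label{l:product}
Assume that $G$ consists of isometries of $(\Omega,\partial)$. Then formula~\eqref{e:lift} defines
an isomorphism from $(G^\Lambda)^{(3)}$ onto a subgroup of $\sym(\Omega)$ containing~$G^{(3)}$.
\end{lemma}

\begin{proof}
Since $3$-closures preserve invariant binary relations, \eqref{e:lift} applies to every element of
$(G^\Lambda)^{(3)}$, and every $f\in G^{(3)}$ is an isometry. We have to check that $f$ agrees with
an element of $G$ at any three hyperplanes $\lambda_1,\lambda_2,\lambda_3$, which we may take to be
distinct. It is enough to find three points such that an isometry fixing each of them fixes
each~$\lambda_j$. Indeed, if $g\in G$ agrees with $f$ at these points, then $fg^{-1}$ is such an
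isometry. For a point $a\notin\lambda_j$, let $a^j$ denote the unique point of $\lambda_j$ at
distance~$1$ from~$a$.

If the three directions are distinct, choose $a$ outside $\lambda_1\cup\lambda_2\cup\lambda_3$ and
take the points $a^1,a^2,a^3$. Then $\lambda_j$ is the only hyperplane that contains $a^j$ and
neither of the other two points. If, say, $\lambda_1$ and $\lambda_2$ have the same direction,
choose $a\in\lambda_1\setminus\lambda_3$ and take the points $a,a^2,a^3$. Then
$\lambda_1=\lambda(a,a^2)$, $\lambda_2=\lambda(a^2,a)$, and $\lambda_3=\lambda(a^3,a)$.
\end{proof}

\section{The affine groups}\label{s:affine}

Throughout this section, $V$ is a vector space of cardinality $n\ge2$ over a prime field,
$H\le\GL(V)$ is solvable, and $A$ is maximal among the abelian normal subgroups of~$H$. We fix
$N=2^{2^{14}}$; nothing depends on the particular value of this constant.

\begin{theorem}\label{t:closed}
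Assume that $n>N$ and the subring of $\End(V)$ generated by $A$ is a field. Then the affine group
$V\rtimes H\le\sym(V)$ is equal to its $3$-closure.
\end{theorem}

We begin with a counting criterion valid for any permutation group. Conditions of a similar kind,
bounding the valency and the indistinguishing number of a coherent configuration, appear
in~\cite{PV17,P20}.

\begin{lemma}\label{l:count}
Let $G\le\sym(\Omega)$ be of degree $n\ge2$. Suppose that the pointwise stabilizer of any two
distinct points has order at most~$s$, and any nonidentity element of $G$ fixes at most $t$
points. If $s^2t<n$, then $G^{(3)}=G$.
\end{lemma}

\begin{proof}
Fix $f\in G^{(3)}$ and $\alpha\in\Omega$. For $\beta\ne\alpha$, let $S_\beta$ be the set of
elements of $G$ agreeing with $f$ at $\alpha$ and~$\beta$. This is a coset of $G_{\alpha\beta}$, so
$|S_\beta|\le s$. By~\eqref{e:def}, at each point of $\Omega$ some element of $S_\beta$ agrees
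with~$f$. Consequently,
\begin{enumerate}
\item[$(*)$] for every $\Gamma\subseteq\Omega$, some element of $S_\beta$ agrees with $f$ at no
fewer than $|\Gamma|/s$ points of~$\Gamma$.
\end{enumerate}
Applying $(*)$ to $\Omega$ and any one point $\beta$, we obtain $g\in G$ that agrees with $f$ at
$\alpha$ and on a set $\Gamma$ of cardinality at least $n/s$. Now let $\beta\ne\alpha$ be
arbitrary, and apply $(*)$ to this~$\Gamma$. We obtain $g'\in S_\beta$ that agrees with $g$ at no
fewer than $n/s^2>t$ points. Hence $g'=g$, and so $\beta^f=\beta^g$. Thus $f=g$.
\end{proof}

The required values of $s$ and $t$ are supplied by the following lemma. Its ingredients are
classical: the series $A\le B\le C\le H$ comes from Suprunenko's theory of solvable linear
groups~\cite{Su}, and the commutator estimate for fixed spaces is a standard tool in bounding base
sizes, see, e.g.,~\cite{Ba}. Crude bounds suffice for us, and these can be proved from scratch.

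\begin{lemma}\label{l:linear}
Assume that the subring $F$ of $\End(V)$ generated by $A$ is a field, and put $\ell=\log n$. Then
\begin{enumerate}
\item[(i)] every nonidentity element of $H$ fixes at most $n^{3/4}$ vectors,
\item[(ii)] $|H_v|\le\ell^{\,1+6\log\ell}$ for every nonzero $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=C_H(A)$. Let $B$ be maximal among the normal subgroups of $H$ such that $A\le B\le C$ and
$B/A$ is abelian. We claim that
\begin{equation}\label{e:cent}
C_H(B)=A.
\end{equation}
Clearly, $A\le C_H(B)\le C$. If $C_H(B)\ne A$, let $M/A$ be the last nontrivial term of the derived
series of $C_H(B)/A$. Then $M$ is normal in $H$ and $MB/A$ is abelian, so $M\le B$ by the choice
of~$B$. As $M$ centralizes $B$, it is abelian, contrary to the maximality of~$A$.

(i) Let $c(h)$ be the codimension of the fixed space of $h\in H$. Since $[h,x]=h^{-1}h^x$ for
$x\in H$, we have $c([h,x])\le 2c(h)$. If $1\ne h\in A$, then $h-1$ is invertible in~$F$, and
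$c(h)=\dim V$. If $h\notin A$, then by~\eqref{e:cent} there is $b\in B$ with $[h,b]\ne1$. This
commutator lies in~$B$, and it lies in $A$ if $h\in B$. It follows that $c(h)\ge\frac12\dim V$ for
all $1\ne h\in B$, and then that $c(h)\ge\frac14\dim V$ for all $1\ne h\in H$.

(ii) Put $d=\dim_FV\le\ell$. The group $C$ is $F$-linear, and $H/C$ embeds in $\Aut(F)$, so
$|H:C|\le\ell$. Let $B$ act by conjugation on the $d^2$-dimensional $F$-space $\End_F(V)$. Each
$b\in B$ is a common eigenvector for this action, the eigenvalue of $x\in B$ being
$[b,x]\in A\subseteq F$. If $b$ and $b'$ have the same eigenvalues for all~$x$, then
$b'b^{-1}\in C_H(B)=A$. Hence representatives of distinct cosets of $A$ in $B$ are linearly
independent, and $|B:A|\le d^2$. In particular, $B=\langle A,b_1,\ldots,b_r\rangle$ with
$r\le2\log d$.

The $C$-conjugates of $b_i$ lie in $B$ and have the same determinant over~$F$. A coset of the
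scalar group $A$ contains at most $d$ elements with a given determinant. So $b_i$ has at most $d^3$
conjugates under~$C$. By~\eqref{e:cent}, the common centralizer of the $b_i$ in $C$ is~$A$, whence
$|C:A|\le d^{3r}\le\ell^{\,6\log\ell}$. Finally, $H_v\cap A=1$ by the proof of~(i), and therefore
$|H_v|\le|H:A|\le\ell^{\,1+6\log\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closed}]
In $V\rtimes H$, the stabilizer of two distinct points is conjugate to some $H_v$ with $v\ne0$,
and an element having a fixed point is conjugate to an element of~$H$. By Lemma~\ref{l:linear}, we
may take $s=\ell^{\,1+6\log\ell}$ and $t=n^{3/4}$ in Lemma~\ref{l:count}. With $x=\log\ell$, the
inequality $s^2t<n$ reads $8x(1+6x)<2^x$, and it holds for all $x\ge14$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Denote by $\fK$ the class of finite groups all of whose nonabelian composition factors have order
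at most~$N!$. It contains the solvable groups and is closed under subgroups and extensions, hence
under direct and wreath products. We quote two results.

\begin{enumerate}
\item[(BL)] Given a group $W\le\sym(X)$ belonging to $\fK$ and a partition of~$X$, the subgroup of
$W$ leaving every class of the partition invariant can be found in time $\poly(|X|)$. This is the
algorithm of Luks~\cite{L82} combined with the bound of~\cite{BCP}; see \cite[Section~3]{BL}.
\item[(PW)] A primitive solvable group of degree $n$ has order at most~$n^4$; see \cite{Pa,Wo}.
\end{enumerate}
Let us apply (BL) to the partition of $X=\Omega^m$ into the orbits of~$G$. We see that
\begin{equation}\label{e:BL}
\text{given $G$ and $W\in\fK$ with $G^{(m)}\le W$, one can find $G^{(m)}$ in time $n^{O(m)}$.}
\end{equation}
The implied constant is absolute, because $N$ is.

\begin{theorem}\label{t:three}
If $G\le\sym(\Omega)$ is solvable of degree~$n$, then $G^{(3)}$ belongs to $\fK$ and is computable
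in time $\poly(n)$.
\end{theorem}

\begin{proof}
We argue by induction on~$n$, and in each of the four cases below construct a group $W\in\fK$
containing~$G^{(3)}$. Then $G^{(3)}\in\fK$, and $G^{(3)}$ is found by~\eqref{e:BL}. In Cases~2--4,
we assume that $n>N$.\smallskip

{\bf Case 1:} $n\le N$. Put $W=\sym(\Omega)$.\smallskip

{\bf Case 2:} $G$ is intransitive. Find an orbit $\Delta$ and its complement $\Gamma$, and compute
$(G^\Delta)^{(3)}$ and $(G^\Gamma)^{(3)}$ recursively. By Lemma~\ref{l:standard}(i), their direct
product can serve as~$W$.\smallskip

{\bf Case 3:} $G$ is transitive and imprimitive. Find a nontrivial block system $\Sigma$, a block
$\Delta\in\Sigma$, and elements~$g_\Gamma$ as in Lemma~\ref{l:standard}(ii). Compute
$(G^\Delta)^{(3)}$ and $(G^\Sigma)^{(3)}$ recursively, and let $W$ be their wreath
product.\smallskip

{\bf Case 4:} $G$ is primitive. The last nontrivial term $V$ of the derived series of $G$ is
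regular and elementary abelian. Identifying $\Omega$ with~$V$, we have $G=V\rtimes H$, where
$H\le\GL(V)$ is irreducible. By (PW), we can list~$H$. Start with $A=1$ and, for each $h\in H$ in
turn, replace $A$ by $\langle A,h^H\rangle$ if the latter group is abelian. The resulting group $A$
is maximal among the abelian normal subgroups of~$H$, since an element of a larger one would have
been added at its turn.

Let $R$ be the subring of $\End(V)$ generated by~$A$; it is the additive span of~$A$. By Clifford's
theorem, the faithful $R$-module $V$ is completely reducible, so the commutative ring $R$ is a
direct sum of fields $F_1,\ldots,F_k$. If $e_i$ is the identity of~$F_i$, then
\[
V=V_1\oplus\cdots\oplus V_k,\qquad V_i=Ve_i\ne0.
\]
As $V_i$ is a vector space over $F_i$, we have $|R|\le n$. Thus we can list $R$ and find its
primitive idempotents $e_1,\ldots,e_k$ by inspection.

If $k=1$, then $G^{(3)}=G$ by Theorem~\ref{t:closed}, and we put $W=G$. Let $k\ge2$. The group $H$
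normalizes~$R$, so it permutes the $e_i$ and hence the~$V_i$. Therefore $G$ preserves the Hamming
distance on $V_1\times\cdots\times V_k$. Since $n>4$, the set $\Lambda$ of hyperplanes satisfies
\[
|\Lambda|=|V_1|+\cdots+|V_k|<|V_1|\cdots|V_k|=n.
\]
Compute $(G^\Lambda)^{(3)}$ recursively and transfer its generators to $\Omega$
by~\eqref{e:lift}. By Lemma~\ref{l:product}, they generate a suitable group~$W$.\smallskip

Each call takes time $\poly(n)$ apart from the recursive calls it makes. These are either one call
of degree less than~$n$, or two calls of degrees $n_1$ and $n_2$ with $n_1+n_2\le n$. By induction,
there are at most $2n-1$ calls altogether.
\end{proof}

\begin{remark}
The size of $N$ need not affect the exponent in the running time. If Case~1 is done by exhaustive
search and no call of {\rm(BL)} is made when $W=G$, then every group passed to {\rm(BL)} is built
from $3$-closures of solvable groups, and so is solvable by~\cite{OPVV}. The proof above does not
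rely on this observation.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Compute $W=G^{(3)}$ by Theorem~\ref{t:three}. Then $W\in\fK$, and $G^{(m)}\le W$ because $m\ge3$.
It remains to apply~\eqref{e:BL}.
\end{proof}

\end{document}
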